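\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cc}{\mathbf c}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mG}{\Gamma^{\mathbf m}}
\newcommand{\nG}{\Gamma^{\mathbf n}}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
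\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tr}{tr}

\title{Lusztig families and cells in the Gelfand
\texorpdfstring{$W$}{W}-graphs of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marberg and Zhang attached two Gelfand $W$-graphs to every classical Weyl
group and asked for their cells. Zhang answered the question in type $A$.
We answer it in the remaining types $B$ and $D$. An insertion algorithm
assigns a bipartition to each vertex, and a cell is determined by the
Lusztig family of this bipartition together with the family of its even
part. The main step holds for every finite Coxeter group: if a $W$-graph
has integer weights and an asymptotically orthonormal basis, then its cells
are the components for an action of Lusztig's asymptotic ring. We prove this
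with the Knizhnik--Zamolodchikov connection, without any positivity
assumption on the weights. In type $A$, symmetric integer weights alone
force every cell to be a Kazhdan--Lusztig cell up to signs.
\end{abstract}

\section{Introduction}

For each classical Weyl group $W$, Marberg and Zhang obtained two
$W$-graphs $\mG$ and $\nG$ from the canonical bases of multiplicity-free
Hecke modules \cite{MZ1}. Except in type $D_n$ with $n$ even, these modules
contain every irreducible representation. We call all of these graphs
\emph{Gelfand $W$-graphs}. Marberg and Zhang posed the problem of
classifying their \emph{cells}, that is, their strongly connected
components \cite[\S1.3]{MZ1}.

For the symmetric group, Zhang \cite{Z} proved that each cell is a
\emph{molecule}, meaning that it is connected by pairs of opposite arrows.
The cells are therefore the fibers of the insertion shapes of \cite{MZ3}.
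Zhang also proved that these shapes are monotone along arrows in dominance
order. Types $B$ and $D$ behave differently. The computer calculations in
\cite{MZ1}, which reach $B_7$ and $D_8$, show that a cell can be reducible
and can contain several molecules. As far as we know, no classification
has been proposed in these types.

Our result uses the following notation. Put $e=1$ in type $B_n$ and $e=0$
in type $D_n$, and fix $m\geq n$. The \emph{symbol} of a bipartition
$\lambda=(\lambda^+,\lambda^-)$ has the two rows
\[
 \{\lambda^+_i+m+e-i:1\leq i\leq m+e\},\qquad
 \{\lambda^-_i+m-i:1\leq i\leq m\}.
\]
Let $Z(\lambda)$ be the multiset of all its entries. This multiset records
the Lusztig family of $\lambda$. Let $\lambda^{\ev}$ be obtained by rounding
every part down to an even number. The vertices of $\mG$ are signed partial
matchings, and Definition~\ref{def:insertion} assigns to each vertex $x$
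an insertion shape $\lambda(x)$, which is a bipartition of $n$.

\begin{theorem}\label{thm:main}
Let $W$ be of type $B_n$ or $D_n$ with $n\geq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cells of $\mG$ are the fibers of the map
$x\mapsto\bigl(Z(\lambda(x)^{\ev}),\,Z(\lambda(x))\bigr)$.
\item The cell with label $(Z_0,Z)$ affords the multiplicity-free sum of
the irreducible representations indexed by the $\lambda$ with
$Z(\lambda^{\ev})=Z_0$ and $Z(\lambda)=Z$. In type $D$ bipartitions are
unordered here, and if $\lambda^+=\lambda^-$ then exactly one of the two
associated representations occurs.
\end{enumerate}
\end{theorem}

In these types the cells of $\nG$ are the images of the cells of $\mG$
under the explicit duality of \cite[\S1.3]{MZ1}. Together with \cite{Z},
Theorem~\ref{thm:main} thus solves the problem for all Gelfand graphs of
classical type.

The proof rests on a statement about all finite Coxeter groups. Call a
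$W$-graph \emph{polarized} if its module has an invariant symmetric form
for which the vertex basis becomes orthonormal as the Hecke parameter $v$
tends to infinity. Examples are the Gelfand graphs and the $W$-graphs of
quasiparabolic sets \cite{Ma}. Lusztig's asymptotic ring $J$, with basis
$\{t_w\}$, acts on the real span of the vertices of a polarized graph
(Subsection~\ref{subsec:J}). If $T$ is the set of reflections and $E^t$ is
the fixed space of $t$, the \emph{slope} of an irreducible representation
$E$ of $W$ is
\[
 \sigma(E)=\sum_{t\in T}\frac{\dim E^t}{\dim E}.
\]
It depends only on the family of $E$.

\begin{theorem}\label{thm:general}
Let $W$ be a finite Coxeter group and let $\Gamma$ be a polarized
$W$-graph with integer weights.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $t_w$ acts on the vertices by an integer matrix.
\item The cells are the minimal nonempty sets of vertices that span
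$J$-submodules. The irreducible constituents of a cell all lie in one family.
\item The slope strictly increases along every arrow between distinct cells.
\end{enumerate}
\end{theorem}

In type $A$ a short argument gives more, and no form is needed. Write
$E_\mu$ for the irreducible representation of $S_n$ indexed by $\mu$, with
$E_{(n)}$ trivial.

\begin{theorem}\label{thm:A}
Let $\Gamma$ be an $S_n$-graph with integer weights such that
$\omega(y,z)=\omega(z,y)$ whenever the labels of $y$ and $z$ are
incomparable. After changing the signs of some basis vectors, each cell
is isomorphic to a Kazhdan--Lusztig left cell. In particular, it is a
molecule and affords some $E_\mu$. The partition $\mu$ weakly increases
in dominance order along arrows.
\end{theorem}

The two type-$A$ Gelfand graphs satisfy this hypothesis, so
Theorem~\ref{thm:A} and the description of their molecules in \cite{MZ3}
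recover the main theorem of \cite{Z}. Theorem~\ref{thm:A} also removes
nonnegativity and bipartiteness from Nguyen's theorem on admissible cells
\cite{Ng}. Pylyavskyy \cite{Py} has a result in a different direction,
which keeps positivity and works in the group algebra.

For Harish-Chandra modules, the relation between cells and families goes
back to Barbasch and Vogan \cite{BV83}. For abstract $W$-graphs it is
related to conjectures of Gyoja \cite{Gy} and Hahn \cite{Ha}. The Gelfand
graphs can have negative weights, so arguments based on positivity do not
apply to them. We compare a $W$-graph instead with the monodromy of the
Knizhnik--Zamolodchikov (KZ) connection. A link between this monodromy and
Kazhdan--Lusztig cell modules was found by Ginzburg, Guay, Opdam and
Rouquier \cite[\S6]{GGOR}. Our Lemma~\ref{lem:slope} is a form of the usual
degree inequality for filtered local systems; compare \cite{Si}.

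The comparison produces a function of the KZ parameter that is holomorphic
in a half-plane. If the slope filtration of the module depended on $v$, this
function would decay exponentially on the boundary, which Carleman's formula
forbids. This leads to Theorem~\ref{thm:general}, and hence separates the
cells in Theorem~\ref{thm:main}. To see that they split no further, we
compute the constituents on which each vertex has a nonzero limiting
projection. The insertion algorithm arises from the same limit after a
small change in the second Hecke parameter. We do not treat unpolarized
graphs outside type $A$, and we do not determine the full order on cells.

Section~\ref{sec:prelim} sets up the asymptotic ring, the graphs and the
insertion. Section~\ref{sec:general} proves Theorems~\ref{thm:general}
and~\ref{thm:A}. Section~\ref{sec:cells} finds the cell representations in
types $B$ and $D$. Section~\ref{sec:insertion} identifies the cells by
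insertion and closes with examples.

\section*{AI Usage Announcement}
This paper was written by an AI model. No programs were run for the examples.

\section{Preliminaries}\label{sec:prelim}

Let $(W,S)$ be a finite Coxeter system with longest element $w_0$. Its Hecke
algebra $\Hh$ over $\ZZ[v,v^{-1}]$ has standard basis $H_w$, where
$(H_s-v)(H_s+v^{-1})=0$. Let $C_w$ be the Kazhdan--Lusztig basis \cite{KL},
normalized so that $C_s=H_s+v^{-1}$. The algebra is split semisimple over
$\RR(v)$ and at each $v>0$. We label its irreducible modules by their
specializations at $v=1$ \cite{GP}.

\subsection{\texorpdfstring{$W$}{W}-graphs and polarizations}

A \emph{$W$-graph} is a finite set with labels $\Asc(y)\subseteq S$ and
weights $\omega(y,z)\in\ZZ$ such that
\begin{equation}\label{eq:wgraph}
 C_sb_y=\begin{cases}
 (v+v^{-1})b_y,&s\notin\Asc(y),\\
 \sum_{z:\,s\notin\Asc(z)}\omega(y,z)b_z,&s\in\Asc(y),
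 \end{cases}
\end{equation}
defines an $\Hh$-module $M$ with basis $\{b_y\}$. There is an arrow $y\to z$
if $\omega(y,z)\neq0$ and $\Asc(y)\nsubseteq\Asc(z)$. A set of vertices is
\emph{closed} if no arrow leaves it, or equivalently if it spans a
submodule. The matrices \eqref{eq:wgraph} are unchanged by $v\mapsto v^{-1}$.

A \emph{polarization} is a symmetric bilinear form on $M$ with values in
$\RR(v)$, for which every $H_s$ is self-adjoint and the Gram matrix of
$\{b_y\}$ tends to the identity as $v\to\infty$. A closed subset inherits
a polarization. So does its complement: identify the quotient module with
the orthogonal complement, and note that the projection changes each
remaining $b_y$ by $O(v^{-1})$.

\subsection{The asymptotic ring}\label{subsec:J}

We use the standard properties of cells, the $a$-function and the ring $J$
\cite{L03}, which hold for all finite $W$ by \cite{EW}. We take $J$ with
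real coefficients. It is split semisimple, its structure constants are
nonnegative integers, and $J=\prod_\cc J_\cc$ over the two-sided cells.
The \emph{family} $\cc$ is the set of constituents of the cell module with
basis $\{C_w:w\in\cc\}$. Thus the trivial representation belongs to
$\{w_0\}$, the least cell for $\leq_{LR}$. For $E$ in the family $\cc$,
the sum of all reflections acts on $E$ by the scalar
\[
 2\sigma(E)-|T|=a(\cc)-a(w_0\cc);
\]
see \cite[Chapter~20]{L03} and \cite[\S9.4]{GP}. Hence $2\sigma$ is an
integer, and $\cc'<_{LR}\cc$ implies $\sigma(\cc')>\sigma(\cc)$. For
$w\in\cc$, the element $C_w$ kills the family $\cc'$ unless
$\cc'\leq_{LR}\cc$. Therefore
\begin{equation}\label{eq:kill}
 C_w\ (w\in\cc)\text{ kills every family }\cc'\neq\cc
 \text{ with }\sigma(\cc')\leq\sigma(\cc).
\end{equation}

Put $K=\RR((v^{-1}))$ and $K_0=\RR[[v^{-1}]]$. A \emph{metric module} is a
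finite-dimensional $K\Hh$-module $M$ with a symmetric form that has an
orthonormal basis and makes each $H_s$ self-adjoint. Put
\[
 L=\{u\in M:(u,u)\in K_0\},\qquad M^\infty=L/v^{-1}L.
\]
Submodules are metric, and an orthogonal decomposition of $M$ induces one
of the Euclidean space $M^\infty$. A polarized $W$-graph gives a metric
module, and the images $b_y^\infty$ form an orthonormal basis of $M^\infty$.

Suppose all constituents of $M$ lie in $\cc$. The elements
$v^{-a(\cc)}C_w$ with $w\in\cc$, taken modulo lower cells, span a
$K_0$-algebra with reduction $J_\cc$. By lifting idempotents, it is a
product of matrix algebras over $K_0$. It is closed under adjoints and
finitely generated as a module, so it preserves $L$. Thus $t_w$ acts on
$M^\infty$ as the reduction of $v^{-a(\cc)}C_w$, with adjoint $t_{w^{-1}}$.
For a general metric module we take the orthogonal sum over the families.
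This is the construction by leading matrix coefficients in
\cite[Chapter~1]{GJ}. The description by matrix algebras shows that
$E\mapsto E^\infty$ is a bijection on irreducibles. It also shows that
every $J$-linear map $M^\infty\to N^\infty$ is the reduction of an
$\Hh$-linear map preserving the lattices. The regular module, with
$\{H_w\}$ orthonormal, reduces to $J$ by $H_w\mapsto t_w$.

For a right cell $R$, let $1_R$ be the basis element of $J$ indexed by its
distinguished involution. These are self-adjoint orthogonal idempotents
with sum $1$, and $1_RJ$ has basis $\{t_w:w\in R\}$. Put
\[
 [R]=\{E:1_RE^\infty\neq0\}.
\]
The dimension of $1_RE^\infty$ is the multiplicity of $E$ in the left cell
$R^{-1}$.

For $I\subseteq S$, let $W^I$ be the set of minimal representatives of
$W/W_I$, and let $J_I$ be the asymptotic ring of $W_I$. If $U$ is a metric
module for $W_I$, then the orthogonal sum
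$\Ind U=\bigoplus_{d\in W^I}H_d\otimes U$ is metric. We write
$(\Ind U)^\infty=\bigoplus_d d\otimes U^\infty$.

\begin{lemma}[Induction and restriction]\label{lem:parabolic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A $J_I$-linear map $f:U^\infty\to U_1^\infty$ induces a $J$-linear
map $d\otimes u\mapsto d\otimes f(u)$. In particular, for $u\in U^\infty$
the map $\psi_u:J\to(\Ind U)^\infty$ given by
$t_{dw}\mapsto d\otimes t_wu$, for $d\in W^I$ and $w\in W_I$, is $J$-linear.
\item If $R'$ is a right cell of $W_I$ and $d\in W^I$, then $dR'$ lies in
a right cell $R$ of $W$, and
$d\otimes1_{R'}U^\infty\subseteq1_R(\Ind U)^\infty$.
\item For each right cell $R$ of $W$ there is a right cell $R'$ of $W_I$
with $1_RM^\infty\subseteq1_{R'}(\Res M)^\infty$ for all metric $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), lift $f$, induce, and reduce. The first assertion of (b) is
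\cite[Proposition~9.11]{L03}, and the second follows by applying $\psi_u$.
For (c), there is a right cell $R'$ with $R\subseteq R'(W^I)^{-1}$
\cite{Ge}. This proves (c) for the regular module. Every metric module is
an orthogonal summand of a sum of regular modules.
\end{proof}

\subsection{Symbols and left cells}

In type $B_n$ the irreducibles are indexed by bipartitions, with
$((n),\varnothing)$ trivial. In type $D_n$ the two rows of a symbol may be
interchanged, and a symbol with equal rows indexes two irreducibles. An
entry occurring once in $Z(\lambda)$ is a \emph{single}. A matching of the
singles is \emph{admissible} if it arises by repeatedly joining and
removing two neighbors among the remaining singles, until at most one is
left. We need the following results of Lusztig
\cite[Chapters~4 and~5]{L84}, \cite{L86}, \cite[Chapter~22]{L03}.
\begin{enumerate}[label=\textup{(L\arabic*)}]
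\item The families are the fibers of $Z$, except that in type $D$ a symbol
with equal rows gives two families with one member each.
\item Left cells are multiplicity-free. The sets $[R]$ in a family
correspond to the admissible matchings. Such a set consists of the symbols
in which the two ends of every arc lie in different rows.
\item The basis $G_R=\{t_w:w\in R\cap R^{-1}\}$ of $1_RJ1_R$ is a group.
\end{enumerate}
For (L3), see \cite[\S3]{L87}. Briefly, the ring is commutative by (L2),
and the orthogonality relations give $\sum_{g\in G_R}\chi(g)^2=|G_R|$ for
each of its characters. The Perron--Frobenius character has values at least
$1$, so all its values equal $1$ and each $g$ is invertible. Since the
structure constants are nonnegative integers, $G_R$ permutes the bases of
$1_RJ$ and $J1_R$. Multiplicity one and (L3) also hold for products with
symmetric groups.

\subsection{The Gelfand graphs of types \texorpdfstring{$B$ and $D$}{B and D}}
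\label{subsec:graphs}

Write $W_n$ for the group of type $B_n$ or $D_n$, realized by signed
permutations. Its generators are $s_1,\ldots,s_{n-1}$ together with
$s_0=(-1,1)$ or $s_{-1}=s_0s_1s_0$, respectively. A \emph{signed matching}
$x$ partitions $\{1,\ldots,n\}$ into pairs and singletons and gives each of
them a sign. We write the pairs as $(a,b)$ with $0<|a|<b$, putting the sign
on $a$. We write the singletons as signed integers $c_1<\cdots<c_r$. Signed
permutations act by relabeling, with $\{a,b\}$ and $\{-a,-b\}$ identified.
In type $B$ the vertices are all signed matchings. In type $D$ they are
those with an even number of minus signs.

Let $\hat x$ be the odd function with $\hat x(a)=b$ and $\hat x(b)=a$ for
each pair, and $\hat x(c_j)=n+j$. If $sx\neq x$, call $s$ an \emph{ascent}
when
\[
 \hat x(i)<\hat x(i+1)\quad(s=s_i,\ i\geq1),\qquad
 0<\hat x(1)\quad(s=s_0),\qquad
 -\hat x(1)<\hat x(2)\quad(s=s_{-1}),
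\]
and a \emph{descent} otherwise. In this notation the module of
\cite[\S1.2]{MZ1} is
\begin{equation}\label{eq:standard}
 H_sX_x=\begin{cases}
 X_{sx},&s\text{ is an ascent},\\
 X_{sx}+(v-v^{-1})X_x,&s\text{ is a descent},\\
 vX_x,&sx=x\text{ and }s\text{ moves the letters of a pair},\\
 -v^{-1}X_x,&sx=x\text{ and }s\text{ moves two singletons}.
 \end{cases}
\end{equation}
The vertices with $p$ pairs span a summand $M_{n,p}$, called a
\emph{block}. It has a compatible bar involution fixing the vertex with
pairs $(1,2),\ldots,(2p-1,2p)$ and positive singletons. The canonical
vector $b_x$ is the unique bar-invariant element of
$X_x+\sum_yv^{-1}\ZZ[v^{-1}]X_y$. These vectors define $\mG$
\cite[\S1.3]{MZ1}. The matrices \eqref{eq:standard} are symmetric, so
declaring $\{X_x\}$ orthonormal gives a polarization, and
$b_x^\infty=X_x^\infty$.

Put $F_p=M_{2p,p}$ and $W_I=W_{2p}\times S_{n-2p}$. Formula
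\eqref{eq:standard} gives isomorphisms preserving standard bases,
\begin{equation}\label{eq:indres}
 M_{n,p}\cong\Ind_{W_I}^{W_n}(F_p\boxtimes\sgn),\qquad
 \Res^{W_{2p}}_{W_{2p-1}}F_p\cong M_{2p-1,p-1}.
\end{equation}
For the first, extend each vertex $z$ of $F_p$ by positive singletons.
Every vertex is then uniquely $x=dz$ with $d\in W^I$, and a reduced word
for $d$ acts on $z$ by ascents. The second isomorphism replaces the pair
$(a,2p)$ by the singleton $a$. In type $D$ we use it only for $p\geq2$.

Call $\lambda$ \emph{even} if $\lambda=\lambda^{\ev}$. The constituents of
$F_p$ are indexed by the even bipartitions of $2p$, and those of $M_{n,p}$
by the $\lambda$ with $|\lambda^{\ev}|=2p$ \cite{MZ1,MZ2}. Each occurs
once, with the convention of Theorem~\ref{thm:main}(b) in type $D$. Indeed,
inducing a type-$D$ block to $B_n$ at $v=1$ gives the type-$B$ block. By
Pieri's rule, the type-$B$ induction in \eqref{eq:indres} raises $n-2p$
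entries of a symbol by one in all possible ways. Thus the constituent
$\lambda$ of $M_{n,p}$ comes from the constituent $\lambda^{\ev}$ of $F_p$.

The following is a case of Howlett--Yin induction \cite{HY}.

\begin{lemma}[Induced closed sets]\label{lem:closed}
If $Y$ is a closed set of vertices of $F_p$, then $W^IY$ is closed in
$M_{n,p}$.
\end{lemma}
\begin{proof}
The vectors $H_d\otimes b_z$ with $z\in Y$ span a submodule on which the
bar involution is unitriangular. It therefore has a bar-invariant basis
differing from them by combinations with coefficients in
$v^{-1}\ZZ[v^{-1}]$. By uniqueness this basis is $\{b_{dz}\}$.
\end{proof}

\subsection{Insertion}

Give the box in row $i$ and column $j$ the \emph{key} $j-i+e+\frac12$ in
$\lambda^+$, and the key $j-i$ in $\lambda^-$. List all addable and
removable boxes of $\lambda$ by increasing key. In each component they
alternate, beginning and ending with an addable box. So in every initial
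segment of the list, the number $h$ of addable boxes minus the number of
removable boxes is $0$, $1$ or $2$.

Let $\rho$ be removable. If $h=2$ just before $\rho$, let
$\beta_\lambda(\rho)$ be the preceding box in the list. If $h=1$ just
before $\rho$, let it be the following box. In both cases
$\beta_\lambda(\rho)$ is addable.

\begin{definition}[Insertion shape]\label{def:insertion}
Let $P$ be a filling of a bipartition by distinct positive integers,
increasing along rows and columns. Let $a\neq0$, with $|a|$ not in $P$.
Form $P\leftarrow a$ as follows.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Keep the entries less than $|a|$. Put $|a|$ in the first addable box
of their shape if $a>0$, and in the last addable box if $a<0$.
\item Treat the larger entries $i$ in increasing order. If the box $\rho$
of $i$ in $P$ is still free, put $i$ there. Otherwise put $i$ in
$\beta_\lambda(\rho)$, where $\lambda$ is the shape of the entries
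$\leq i$ of $P$.
\end{enumerate}
For a signed matching $x$, start from the empty filling and take the pairs
$(a,b)$ by increasing $b$. For each pair insert $a$, and then put $b$ at
the end of the row that grew. Finally insert $c_1,\ldots,c_r$ in this
order. The result is $P(x)$, and its shape is $\lambda(x)$.
\end{definition}

Read through $2$-quotients, steps (i) and (ii) are the domino bumping of
\cite{BV82,Ga}, although we do not use this. The treatment of pairs is
analogous to Beissinger insertion \cite{MZ3}.

\section{General criteria for cells}\label{sec:general}

\subsection{A slope inequality for KZ modules}

Let $V$ be the complexified reflection representation. For $t\in T$ choose
a real linear form $\alpha_t$ defining its hyperplane, and a simple
reflection $s(t)$ conjugate to $t$. Let $U$ be a unitary representation of
$W$. For $k\in\CC$ the KZ equation
\[
 dY=k\sum_{t\in T}\frac{d\alpha_t}{\alpha_t}\,tY
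\]
is flat and $W$-equivariant on the complement $V^{\mathrm{reg}}$ of the
hyperplanes. Fix a real point $x_0$ in the fundamental chamber. Let
$\gamma_s$ run from $x_0$ to $sx_0$ with a positive half-turn around the
wall of $s$, and let $A_s$ be the transport along $\gamma_s$. The operators
$H_s=sA_s$ make $U$ a Hecke module $U(k)$ with $v=e^{\pi ik}$
\cite[\S4]{BMR}. We record three properties.

\begin{enumerate}[label=\textup{(K\arabic*)}]
\item The operators $H_s$ are entire in $k$ and have norm $O(e^{C|k|})$,
by Gronwall's inequality. Also $U(0)=U$. By Tits's deformation theorem,
the modules $E(k)$ with $E$ irreducible are absolutely irreducible and
pairwise nonisomorphic, both generically and for each $k\in i\RR$.

\item For $k\in i\RR$ each $H_s$ is self-adjoint. Indeed, $(A_s^*)^{-1}$ is
then the transport along the conjugate path $\bar\gamma_s$, and
$s\bar\gamma_s$ is homotopic to the reverse of $\gamma_s$. Hence
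$A_s^*=sA_ss$.

\item Let $\operatorname{Re}k>0$, and work in a sector near a general point
of the wall of $s$. Every solution is
$O(|\alpha_s|^{-\operatorname{Re}k})$, again by Gronwall's inequality.
On the line normal to the wall, with coordinate $z$, each $u\in U^s$ gives
a unique solution $z^kf(z)$ with $f$ holomorphic and $f(0)=u$. This is
Frobenius's method, since $j+k-ks$ is invertible for $j\geq1$. Uniqueness
gives $sf(-z)=f(z)$, so $H_s$ acts on this solution by $v$. These solutions
are $O(|\alpha_s|^{\operatorname{Re}k})$. They form a subspace
$U_s(k)\subseteq U(k)$ of dimension $\dim U^s$, holomorphic in $k$.
\end{enumerate}

Say that $U$ is \emph{pure of slope $\sigma$} if all its constituents have
slope $\sigma$.

\begin{lemma}[Slope inequality]\label{lem:slope}
Let $U$ be pure of slope $\sigma$, let $\operatorname{Re}k>0$, and let $D$
be a Hecke submodule of $U(k)$. Then
\[
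 \sum_{t\in T}\dim\bigl(D\cap U_{s(t)}(k)\bigr)\leq\sigma\dim D.
\]
If equality holds, then $D$ is a $W$-submodule of $U$.
\end{lemma}
\begin{proof}
Put $r=\dim D$ and $r_t=\dim(D\cap U_{s(t)}(k))$. The space $D$ defines a
$W$-equivariant flat subbundle over $V^{\mathrm{reg}}$. Let $\eta_0$ be the
wedge of a basis of its multivalued flat sections, and put
\[
 \eta=\eta_0\prod_{t\in T}\alpha_t^{-k(2r_t-r)}.
\]
The monodromy of $\eta_0$ around the hyperplane of $t$ is
$\det(H_{s(t)}^2|_D)=v^{2(2r_t-r)}$. If $v^2\neq-1$, this holds because
$U_s(k)$ is the whole $v$-eigenspace. If $v^2=-1$, both sides equal
$(-1)^r$. Thus $\eta$ is single-valued.

By (K3) and equivariance, $\eta$ is bounded near some general point of each
hyperplane. Its negative Laurent coefficients along that hyperplane vanish
on an open set, hence everywhere. So $\eta$ extends across the smooth
points of the arrangement, and then to $V$ by Hartogs's theorem.

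The sum of all reflections acts on $U$ by $2\sigma-|T|$. Hence $\eta$ is
homogeneous of degree
\[
 kr(2\sigma-|T|)-k\sum_t(2r_t-r)=2k\Bigl(\sigma r-\sum_tr_t\Bigr).
\]
This must be a nonnegative integer, which proves the inequality. If it is
zero, then $\eta$ is constant, and so is the subbundle. In that case $D$
is stable under $A_s$, and therefore under $s=H_sA_s^{-1}$.
\end{proof}

Fix $k_0$ with $\operatorname{Re}k_0>0$. Let $\OO$ be the ring of germs of
holomorphic functions at $k_0$, with uniformizer $\varpi$. The family
$U(k)$ defines a Hecke module $U_\OO$. For a Hecke module $N$ that is free
over $\OO$, put $N_s=\ker(H_s-v)$. By (K3), the reduction of $(U_\OO)_s$
is $U_s(k_0)$.

\begin{lemma}[Comparison of lattices]\label{lem:lattice}
Let $U$ be pure of slope $\sigma$, and let $g:N\to U_\OO$ be an injective
homomorphism of Hecke modules of equal rank. Write
$g_s:N_s\to(U_\OO)_s$ for its restriction. Then
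\[
 \sum_{t\in T}\ord\det g_{s(t)}\geq\sigma\ord\det g.
\]
If equality holds, then $N\cong U_\OO$.
\end{lemma}
\begin{proof}
View $N$ as a lattice in $U_\OO[\varpi^{-1}]$. Rescaling $N$ changes both
sides equally, so we may assume $N\supseteq U_\OO$. The assertion becomes
\[
 \sum_t\len\bigl(N_{s(t)}/(U_\OO)_{s(t)}\bigr)\leq\sigma\len(N/U_\OO).
\]
For $j\geq1$ let $D_j\subseteq U(k_0)$ be the image of
$\varpi^jN\cap U_\OO$. By elementary divisors,
\[
 \len(N/U_\OO)=\sum_j\dim D_j,\qquad
 \len\bigl(N_s/(U_\OO)_s\bigr)\leq\sum_j\dim\bigl(D_j\cap U_s(k_0)\bigr).
\]
Lemma~\ref{lem:slope} gives the inequality.

Suppose equality holds and $N\neq U_\OO$. Then $D_1$ is a nonzero
$W$-submodule. Let $D'$ be a $W$-stable complement. The lattice
$\varpi^{-1}(D_1)_\OO\oplus D'_\OO$ lies in $N$, is isomorphic to $U_\OO$,
and itself gives equality. Replace $U_\OO$ by this lattice and use
induction on the length.
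\end{proof}

\subsection{The slope filtration is constant}

A subspace $F$ of $\RR(v)^N$ is \emph{constant} if it has a basis in
$\RR^N$. Choose a Pl\"ucker vector $\xi$ of $F$ whose coordinates are
coprime Laurent polynomials. Let $\deg F$ be the difference between the
largest and smallest exponents of $v$ in $\xi$. Then $F$ is constant if and
only if $\deg F=0$, and
\begin{equation}\label{eq:degree}
 \|\xi(v)\|\,\|\xi(v^{-1})\|\asymp v^{\deg F}\qquad(v\to+\infty).
\end{equation}

\begin{proposition}[Constant filtration]\label{prop:constant}
Let $M$ be the module over $\RR(v)$ of a polarized $W$-graph, with
coordinates given by the vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\sigma$, the sum of the irreducible submodules of slope at
least $\sigma$ is constant.
\item If $M$ is pure, then $\End_\Hh(M)$ is spanned by real matrices.
\end{enumerate}
\end{proposition}
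\begin{proof}
Let $\sigma_1>\cdots>\sigma_l$ be the slopes in $M$, and put
$\sigma_{l+1}=0$. Let $M^j$ be the sum of the irreducible submodules of
slope at least $\sigma_j$, with Pl\"ucker vector $\xi_j$ as above. Let
$\zeta_s$ be the wedge of the $b_y$ with $s\notin\Asc(y)$. These $b_y$
form a basis of $\ker(H_s-v)$.

\emph{The comparison function.}
Let $U=U^1\oplus\cdots\oplus U^l$ be the specialization of $M$ at $v=1$,
complexified and decomposed by slope. Give it an invariant Hermitian form.
With $v=e^{\pi ik}$, put
\[
 g(k)=\sum_{w\in W}H_w|_{U(k)}\circ H_{w^{-1}}|_M.
\]
This is a Hecke homomorphism $M\to U(k)$, because $\{H_w\}$ and
$\{H_{w^{-1}}\}$ are dual bases for the symmetrizing trace. It is entire of
exponential type, and $g(0)=|W|\operatorname{id}$. We also write $g$ for
its exterior powers. Let $p_s(k)$ be a coordinate of $g\zeta_s$, in an
orthonormal basis, that is not identically zero. The vector $g\xi_j$ is
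$q_j(k)$ times a fixed unit vector in the top exterior power of
$U^1\oplus\cdots\oplus U^j$. Define
\[
 \Phi(k)=\frac{\prod_{t\in T}p_{s(t)}(k)^2}
              {\prod_{j=1}^lq_j(k)^{2(\sigma_j-\sigma_{j+1})}}.
\]
This is a quotient of nonzero entire functions of exponential type.

\emph{There are no poles with $\operatorname{Re}k>0$.}
Work over the ring $\OO$ at such a point. Intersect the filtration $M^j$
with the lattice $M_\OO$ spanned by the vertices. Let $N^j$ be the
successive quotients, and let $g^j:N^j\to U^j_\OO$ be the induced maps.
Then $\ord q_j=\sum_{i\leq j}\ord\det g^i$. The successive quotients of the
induced filtration of $(M_\OO)_s$ are sublattices of full rank in the
$N^j_s$. Therefore $\ord p_s\geq\sum_j\ord\det g^j_s$, and
Lemma~\ref{lem:lattice} gives
\begin{equation}\label{eq:order}
 \tfrac12\ord\Phi\geq\sum_j\Bigl(\sum_t\ord\det g^j_{s(t)}
       -\sigma_j\ord\det g^j\Bigr)\geq0.
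\end{equation}

\emph{The boundary estimate.}
Let $k=iy$ with $y$ real and $|y|$ large. Evaluate the polarization at
$\max(v,v^{-1})$. Since \eqref{eq:wgraph} is unchanged by
$v\mapsto v^{-1}$, this gives an invariant inner product on the
specialization of $M$ at $v$. Its norm $\|\cdot\|_v$ is uniformly
comparable to the coordinate norm. Whenever $g(k)$ is invertible, we claim
that
\[
 |\Phi(k)|^{1/2}\leq
 \frac{\prod_t\|g\zeta_{s(t)}\|}
      {\prod_j\|g\xi_j\|^{\sigma_j-\sigma_{j+1}}}
 =\frac{\prod_t\|\zeta_{s(t)}\|_v}
       {\prod_j\|\xi_j\|_v^{\sigma_j-\sigma_{j+1}}}.
\]
By (K2) and polar decomposition, $g$ is an isometric isomorphism followed
by an automorphism of $U(k)$. On the $E$-isotypic component this
automorphism has the form $1\otimes h_E$, by (K1). It contributes
$|\det h_E|^{\sum_t\dim E^t}$ to the numerator and
$|\det h_E|^{\sigma(E)\dim E}$ to the denominator. These are equal, which
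proves the claim. By continuity $\Phi$ has no poles on the imaginary axis
for large $|y|$. The $\zeta_s$ are constant, so \eqref{eq:degree} yields
\begin{equation}\label{eq:boundary}
 \log|\Phi(iy)\Phi(-iy)|\leq-2\pi\kappa|y|+O(1),\qquad
 \kappa=\sum_{j<l}(\sigma_j-\sigma_{j+1})\deg M^j.
\end{equation}

\emph{Proof of \textup{(a)}.}
Fix a large $r_0$, and let $r_\nu e^{i\theta_\nu}$ be the zeros of $\Phi$
in the right half-plane with $r_\nu>r_0$. Carleman's formula
\cite[\S3.7]{Ti} states that, as $r\to\infty$,
\begin{align*}
 \sum_{r_\nu<r}\Bigl(\frac1{r_\nu}-\frac{r_\nu}{r^2}\Bigr)\cos\theta_\nu
 ={}&\frac1{\pi r}\int_{-\pi/2}^{\pi/2}
       \log|\Phi(re^{i\theta})|\cos\theta\,d\theta\\
 &+\frac1{2\pi}\int_{r_0}^r\Bigl(\frac1{y^2}-\frac1{r^2}\Bigr)
       \log|\Phi(iy)\Phi(-iy)|\,dy+O(1).
\end{align*}
For a nonzero entire function $f$ of exponential type, Jensen's formula
gives $\int_0^{2\pi}\bigl|\log|f(re^{i\theta})|\bigr|\,d\theta=O(r)$.
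So the first term on the right is bounded. By \eqref{eq:boundary}, the
right side is at most $-\kappa\log r+O(1)$. The left side is nonnegative.
Hence $\kappa=0$, which proves (a).

\emph{Proof of \textup{(b)}.}
The left side of Carleman's formula is now bounded, so $\Phi$ cannot vanish
on a whole progression $k_0,k_0+2,k_0+4,\ldots$. Each $v_0\in\CC^\times$
is thus $e^{\pi ik_0}$ for some $k_0$ with $\operatorname{Re}k_0>0$ and
$\Phi(k_0)\neq0$. If $l=1$, then \eqref{eq:order} and
Lemma~\ref{lem:lattice} give $M_\OO\cong U_\OO$ at $k_0$. By (K1), the
endomorphism ring of this module is a product of matrix algebras over
$\OO$. So its trace form $\tr_M(AB)$ is nondegenerate modulo $\varpi$.

Choose a basis $A_1,\ldots,A_N$ of the $\RR[v,v^{-1}]$-module of
endomorphisms with Laurent polynomial entries. We have shown that
$\Delta=\det(\tr A_iA_j)$ has no zero in $\CC^\times$, so $\Delta$ is a
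monomial. For $v>0$ large or small, the adjoint preserves the real span of
the $A_i(v)$ and is an isometry for the Hilbert--Schmidt form. Therefore
\[
 |\Delta(v)|=\det(\tr A_iA_j^*)\asymp\|A_1\wedge\cdots\wedge A_N\|^2.
\]
Since $\Delta(v)\Delta(v^{-1})$ is constant, \eqref{eq:degree} gives
$\deg\End_\Hh(M)=0$.
\end{proof}

\subsection{Cells of polarized graphs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cc$ be a family of the largest slope occurring in $M$, and let
$w\in\cc$. By \eqref{eq:kill}, the matrix of $t_w$ on the whole of
$M^\infty$ is the coefficient of $v^{a(\cc)}$ in the matrix of $C_w$.
So it is an integer matrix. A symmetric idempotent integer matrix is
diagonal. Thus $1_R$ is a coordinate projection for each $R\subseteq\cc$.

It follows that the submodule $M^1$ of largest slope has reduction spanned
by a set of vertices. By Proposition~\ref{prop:constant}(a), $M^1$ itself
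is spanned by these vertices. Delete them and repeat. This proves (a), and
partitions the vertices into layers, one for each slope. Each layer is a
pure polarized graph, and arrows between layers increase the slope.

Now let $M$ be one layer. A real matrix commuting with $\Hh$ commutes with
$J$. The two commutants have the same dimension over their respective
fields, so the converse holds by Proposition~\ref{prop:constant}(b).
Let $Y$ be a set of vertices. If $Y$ is closed, it spans a $J$-submodule of
$M^\infty$. If $Y$ spans a $J$-submodule, the coordinate projection onto it
commutes with $J$, since $J$ is closed under adjoints. The projection then
commutes with $\Hh$, so both $Y$ and its complement are closed. This proves
(c) and the first assertion of (b). The units of the rings $J_\cc$ are
central coordinate projections, which gives the second.
\end{proof}

In particular, each vertex $y$ has a unique right cell $R(y)$ with
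$1_{R(y)}b_y^\infty=b_y^\infty$. Let $\supp(y)$ be the set of $E$ for which
$b_y^\infty$ has a nonzero $E^\infty$-isotypic component. It is a nonempty
subset of $[R(y)]$. The set of constituents of a cell is the union of the
supports of its vertices.

\subsection{Type \texorpdfstring{$A$}{A} without a polarization}

The argument follows the pattern of Lusztig's filtration of based modules,
which is also the main tool in \cite{Z}. Star operations take the place of
crystal operators.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\delta=v+v^{-1}$. Write \eqref{eq:wgraph} as $C_s=\delta P_s+B_s$,
where $P_s$ is a coordinate projection and $B_s=P_sB_s(1-P_s)$ is an
integer matrix. For adjacent generators $s,t$ put
\[
 D_{st}=(1-\delta^{-1}C_s)\,C_t\,\delta^{-1}C_s.
\]
The first factor kills the image of $P_s$, and $P_t$ preserves that image.
So $C_t$ may be replaced by $B_t$. Hence, in every $W$-graph, $D_{st}$ is
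regular at $v=\infty$ with value $D_{st}^\infty=(1-P_s)B_tP_s$. The braid
relation $C_sC_tC_s-C_s=C_tC_sC_t-C_t$ gives $(1-P_t)(C_sC_t-1)P_s=0$,
that is,
\[
 D^\infty_{ts}D^\infty_{st}=(1-P_t)P_s.
\]
By the symmetry hypothesis, $D^\infty_{ts}$ is the transpose of
$D^\infty_{st}$. So $D^\infty_{st}$ sends each basis vector to zero or to
a basis vector up to sign. On a Kazhdan--Lusztig left cell these maps are
the star operations, which connect the cell \cite{KL}.

Choose $\mu$ maximal in dominance order among the constituents of $M$. Let
$W_I$ be the Young subgroup of type $\mu$, with longest element $w_I$. Since
$E_\mu$ has a $W_I$-fixed vector, some vertex $y$ has
$\Asc(y)\cap I=\varnothing$. There is thus a homomorphism
$\Hh C_{w_I}\to M$ over $\ZZ[v,v^{-1}]$ sending $C_{w_I}$ to $b_y$. The
left cell $\Lambda$ of $w_I$ gives a quotient of $\Hh C_{w_I}$ affording
$E_\mu$. By Young's rule, the constituents of the kernel strictly dominate
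$\mu$. So our map factors through an injection $f$ from the module of
$\Lambda$ to $M$.

Products of the $D_{st}$ applied to $C_{w_I}$ give vectors congruent
modulo $v^{-1}$ to all the $C_w$ with $w\in\Lambda$. These vectors generate
the $K_0$-span of the $C_w$. Hence $f(C_w)$ is regular at infinity, with
value zero or some $\pm b_z$. Its coordinates are Laurent polynomials fixed
by $v\mapsto v^{-1}$, because $f$ commutes with the bar involutions. They
are therefore constant, and $f(C_w)=\pm b_z$.

The vertices obtained form a closed set isomorphic to $\Lambda$ up to
signs. This set is a cell. Delete it and repeat. For any partition $\nu$
we may delete first all the cells whose partitions dominate $\nu$. Their
union is therefore closed, which proves the last assertion.
\end{proof}

\begin{remark}
Dominance is not the exact order on the cells of a type-$A$ block. The
proof of Lemma~\ref{lem:closed} applies to the row graph of \cite{Z}, and
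shows that $\mu^{\ev}$ also weakly increases along arrows. The partitions
$(4,4,1,1)\prec(5,3,2)$ occur in the same block, but their even parts
satisfy $(4,4)\succ(4,2,2)$. So there is no path between these two cells.
\end{remark}

\section{The cell representations in types \texorpdfstring{$B$ and $D$}{B and D}}
\label{sec:cells}

Write a vertex of $M_{n,p}$ as $x=dz$, as in \eqref{eq:indres}. Let $Z(x)$
be the multiset of the family containing $R(x)$, and put $Z_0(x)=Z(z)$,
computed in $F_p$. Let $\Sigma(Z_0,Z)$ be the set of constituents $\lambda$
of $M_{n,p}$ with $Z(\lambda^{\ev})=Z_0$ and $Z(\lambda)=Z$. Since
$b_x^\infty=d\otimes b_z^\infty$, we have
\begin{equation}\label{eq:upper}
 \supp(x)\subseteq\Sigma(Z_0(x),Z(x))\cap[R(x)].
\end{equation}
We show that the sets $[R]$ connect each $\Sigma(Z_0,Z)$, and then that
\eqref{eq:upper} is an equality.

\subsection{Connectivity of the sets of symbols}

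A symbol is even when each row, read increasingly, alternates in parity
and starts with an even number. Let $z_1\leq\cdots\leq z_N$ be the entries
of an even symbol, and distribute them into two rows in this order. After
an even number of steps, both rows require the same parity next. Hence
$z_{2i-1}$ may go in either row, and the parity conditions amount to the
rule
\begin{equation}\label{eq:rule}
 z_{2i-1}\text{ and }z_{2i}\text{ lie in the same row}
 \iff z_{2i}-z_{2i-1}\text{ is odd}.
\end{equation}
Whichever choices are made, both rows then require the parity opposite to
that of $z_{2i}$. In particular, $z_{2i}<z_{2i+1}$.

\begin{lemma}[Connectivity]\label{lem:connected}
Any two members of $\Sigma(Z_0,Z)$ are joined by a chain in $\Sigma(Z_0,Z)$
in which consecutive members lie in a common set $[R]$.
\end{lemma}
\begin{proof}
It suffices to treat ordered symbols. Number the entries of a symbol in
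$\Sigma(Z_0,Z)$ so that their values $z_i$ in the even part and their
actual values $z_i'\in\{z_i,z_i+1\}$ both weakly increase. These two
sequences depend only on $(Z_0,Z)$. The members of $\Sigma(Z_0,Z)$ thus
arise precisely from the distributions of the indices into rows of the
right sizes that obey \eqref{eq:rule} and separate $i$ from $i+1$ whenever
$z_i'=z_{i+1}'$.

Cut the sequence of indices between $2i$ and $2i+1$ whenever
$z'_{2i}<z'_{2i+1}$. The conditions link all neighbors within an interval,
and do not link different intervals. Apart from the condition on row
sizes, each interval therefore has two distributions, which differ by
exchanging the rows. No value occurs three times in $Z$. So an interval
of even length either has its two ends as its only singles, or consists of
one repeated value. In type $B$ the last interval has odd length, and its
only single is its first element.

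Let $y_1<y_2<\cdots$ be the singles of $Z$. We have shown that each couple
$\{y_{2i-1},y_{2i}\}$ is prescribed to be either \emph{split} between the
rows or \emph{united} in one row, and that $\Sigma(Z_0,Z)$ consists of all
symbols with entries $Z$ obeying these prescriptions. The row sizes
determine the row of the last single in type $B$, by parity. They then
determine the number of united couples in each row. Thus the set is
connected by two moves. The first reverses a split couple. The second
exchanges two united couples that lie in different rows and have only
split couples between them.

For the first move, join the couple by an arc. For the second, join each
intervening split couple, and then join the two united couples by nested
arcs. In either case, continue joining neighboring remaining singles from
different rows until at most one is left. The result is an admissible
matching, and the move reverses some of its arcs. Apply (L2).
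\end{proof}

\begin{lemma}[Multiplicity one]\label{lem:multone}
Suppose $\Sigma(Z_0,Z)\neq\varnothing$. Let $E'$ be any irreducible
representation of $W_{2p}$ with multiset $Z_0$. No irreducible with
multiset $Z$ occurs twice in $\Ind(E'\boxtimes\sgn)$.
\end{lemma}
\begin{proof}
In type $B$ this is Pieri's rule. In type $D$, induce further to $B_n$.
If the symbol of $E'$ has equal rows, Pieri's rule applies again.
Otherwise we must show that a symbol with entries $Z$ cannot be obtained
by raising entries from both orderings of the rows of $E'$.

The number of entries raised from each value is determined by $(Z_0,Z)$.
Let $j$ be the least single of $Z_0$. Then $j=z_{2i-1}$ for some $i$. If
$j+1\in Z_0$, then $j+1=z_{2i}$ is a single, and by \eqref{eq:rule} it lies
in the row of $j$ in every even symbol. As $\Sigma(Z_0,Z)$ is nonempty,
$j+1$ must then be raised whenever $j$ is. So in all cases the $2i-1$
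smallest entries stay strictly below all the others. The row containing
the majority of them distinguishes the two orderings.
\end{proof}

\subsection{Supports of the vertices}

\begin{lemma}[Cyclic vectors in induced modules]\label{lem:cyclic}
Let $R'$ be a right cell in a two-sided cell $\cc'$ of $W_I$, let
$d\in W^I$, and let $R$ be the right cell containing $dR'$. Suppose that
no member of $[R]$ occurs twice in the induction of any member of $\cc'$.
Then, for every $E'$ in the family $\cc'$, the space
$d\otimes1_{R'}E'^\infty$ generates $1_R(\Ind E')^\infty$ as a
$G_R$-module.
\end{lemma}
\begin{proof}
Choose a right cell $R''$ of $W_I$ with $1_{R''}E'^\infty=\RR u\neq0$. Put
$\Lambda=(R'')^{-1}$ and $G''=G_{R''}$. The module $J_I1_{R''}$ has basis
indexed by $\Lambda$. The group $G''$ permutes this basis by right
multiplication, and $\RR G''$ is the endomorphism ring. So the
$G''$-invariants form an irreducible module $E_0^\infty$ in the family
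$\cc'$.

Induce, using Lemma~\ref{lem:parabolic}(a), and multiply by $1_R$. We
obtain commuting permutation actions of $G_R$ and $G''$ on
\[
 Y=\{t_y:y\in R\cap W^I\Lambda\},\qquad\text{with}\quad
 (\RR Y)^{G''}=1_R(\Ind E_0)^\infty.
\]
The spaces $1_RE^\infty$ with $E\in[R]$ are pairwise nonisomorphic
irreducible $G_R$-modules. By hypothesis $(\RR Y)^{G''}$ is therefore
multiplicity-free, and contains the trivial character at most once. Hence
$G_R\times G''$ is transitive on $Y$.

The map $\psi_u:\RR Y\to1_R(\Ind E')^\infty$ is surjective and
$G_R$-linear. Each element of $G''$ acts on the line $\RR u$ by a sign, so
it changes the values of $\psi_u$ only by that sign. Thus the image of any
one element of $Y$ generates the target under $G_R$. A left cell and a
right cell in the same two-sided cell meet, so we may choose
$w\in R'\cap\Lambda$. Then $t_{dw}\in Y$, and its image $d\otimes t_wu$
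lies in $d\otimes1_{R'}E'^\infty$.
\end{proof}

\begin{proposition}[Supports]\label{prop:support}
Equality holds in \eqref{eq:upper} for every vertex $x$.
\end{proposition}
\begin{proof}
We use induction on $p$. The assertion is clear for $F_0$, and for $F_1$
in type $D$, since these have rank one.

\emph{From $F_p$ to $M_{n,p}$.}
Let $x=dz$, $R'=R(z)$ and $R=R(x)$. By Lemma~\ref{lem:parabolic}(b),
$dR'\subseteq R$. Let $E$ belong to the right side of \eqref{eq:upper}.
It occurs in $\Ind(E'\boxtimes\sgn)$ for a constituent $E'$ of $F_p$ in
the family of $z$. Let $u$ be the component of $b_z^\infty$ in
$E'^\infty$. By the assertion for $F_p$, the vector $u$ spans
$1_{R'}E'^\infty$, whether this space is a line or zero. By
Lemmas~\ref{lem:multone} and~\ref{lem:cyclic}, $d\otimes u$ generates
$1_R\Ind(E'\boxtimes\sgn)^\infty$. This space contains
$1_RE^\infty\neq0$. So $d\otimes u$, and hence $b_x^\infty$, has a nonzero
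component in $E^\infty$.

\emph{From $M_{2p-1,p-1}$ to $F_p$.}
Let $z$ be a vertex of $F_p$, and let $z'$ correspond to it under the
second isomorphism in \eqref{eq:indres}. Lemma~\ref{lem:parabolic}(c)
attaches $R(z')$ to $R(z)$. Let $E$ be a constituent of $F_p$ in $[R(z)]$.
By the same lemma, $\Res E$ has a constituent $E'\in[R(z')]$.

Choose $E_1'\in\supp(z')$. Since $\Res F_p$ is multiplicity-free, $E_1'$
lies in a unique constituent $E_1$ of $F_p$, and $E_1\in\supp(z)$. Now
$E$ and $E_1$ have the same multiset, and so do $E'$ and $E_1'$. Hence
$E'$ and $E_1'$ arise from $E$ and $E_1$ by lowering an entry $j$ to
$j-1$, for the same $j$. Their even parts arise by lowering it to $j-2$,
and so have the same multiset. The assertion for $z'$ gives
$E'\in\supp(z')$. Thus $E\in\supp(z)$.
\end{proof}

\begin{theorem}[Cells and their representations]\label{thm:cells}
The cells of $\mG$ are the fibers of $x\mapsto(Z_0(x),Z(x))$. The
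constituents of the fiber over $(Z_0,Z)$ are the members of
$\Sigma(Z_0,Z)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:general}, $Z$ is constant on cells. If $dz$ and $d'z'$
lie in one cell, then so do $z$ and $z'$, by Lemma~\ref{lem:closed}. So
$Z_0$ is also constant on cells. By \eqref{eq:upper}, the constituents of
a cell with label $(Z_0,Z)$ lie in $\Sigma(Z_0,Z)$.

The block is multiplicity-free, so each constituent belongs to exactly one
cell. Suppose $E,E_1\in\Sigma(Z_0,Z)\cap[R]$. As $1_RE^\infty\neq0$, some
vertex $x$ has $R(x)=R$ and $E\in\supp(x)$. By
Proposition~\ref{prop:support}, also $E_1\in\supp(x)$. Thus $E$ and $E_1$
belong to the same cell. By Lemma~\ref{lem:connected}, all of
$\Sigma(Z_0,Z)$ belongs to one cell, and no other cell can have this label.
\end{proof}

\section{Cells and insertion shapes}\label{sec:insertion}

It remains to compute $Z_0(x)$ and $Z(x)$. Let $\Hh_n(Q)$ be the type-$B_n$
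Hecke algebra in which $H_0=H_{s_0}$ has eigenvalues $Q$ and $-Q^{-1}$.
Write $H_i=H_{s_i}$, and take $v>1$ and $Q>0$ real.

Replace $v-v^{-1}$ by $Q-Q^{-1}$ in the formula \eqref{eq:standard} for
$H_0$. This gives an $\Hh_n(Q)$-module on all signed matchings. Indeed, for
$i\geq2$ neither of $s_0,s_i$ changes the case of \eqref{eq:standard} that
applies to the other, so $H_0$ and $H_i$ commute. Each
$\langle s_0,s_1\rangle$-orbit spans a regular module, a module induced
from the sign character of $\langle s_1\rangle$, or a module on which
$H_1=v$. The isomorphisms \eqref{eq:indres} and the list of constituents
are unchanged. For $Q=v$ we recover the type-$B$ module. For $Q=1$ the
type-$D$ module is the span of its vertices, with $H_{s_{-1}}=H_0H_1H_0$.
In both types, then, the relevant value is $Q=v^e$.

We use the seminormal form \cite{AK}. Restriction and induction between
consecutive ranks remove and add one box, without multiplicities. The
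elements $L_1=H_0$ and $L_{i+1}=H_iL_iH_i$ commute, $L_{i+1}$ commutes with
$\Hh_i(Q)$, and their symmetric polynomials are central. Their joint
eigenspaces are indexed by standard fillings $P$ of bipartitions. If $i$
occupies the box $\alpha$, with column index minus row index equal to $j$,
then $L_i$ has eigenvalue
\[
 x_\alpha=Qv^{2j}\quad(\alpha\in\lambda^+),\qquad
 x_\alpha=-Q^{-1}v^{2j}\quad(\alpha\in\lambda^-).
\]

\subsection{Insertion as a limit}

Fix $0<\varepsilon<1$, put $Q=v^{e+\varepsilon}$, and let $v\to\infty$.
The numbers $\ell_\alpha=\log_v|x_\alpha|$ are then ordered in the same way
as the keys. Consider unit vectors, depending on $v$, in modules where
the generators are self-adjoint. Say that such a vector \emph{has tableau
$P$} if its distance to the eigenspace of $P$ tends to zero. Fillings are
identified with their standardizations. The next lemma is in the spirit of
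the limit description of Schensted insertion in \cite{DJM}.

\begin{lemma}[Limit of induction]\label{lem:limit}
For $0<|a|\leq n+1$, let $d_a$ be the minimal representative in
$B_{n+1}/B_n$ with $d_a(n+1)=a$. If $\xi$ has tableau $P$ for $\Hh_n(Q)$,
then $H_{d_a}\otimes\xi$ has tableau $P\leftarrow a$. Here the entries of
$P$ are first relabeled to omit $|a|$.
\end{lemma}
\begin{proof}
The map $\xi\mapsto H_{d_a}\otimes\xi$ is an isometry. So we may assume
that $\xi$ lies in the eigenspace of $P$, in the irreducible module
$E_\lambda$ of the same shape. Below, $\alpha$ and $\rho$ range over the
addable and removable boxes of $\lambda$.

Let $\iota_\alpha(u)$ be the component of $1\otimes u$ in
$E_{\lambda+\alpha}\subseteq\Ind E_\lambda$. The map $\iota_\alpha$ is
$\Hh_n(Q)$-linear, so $\|\iota_\alpha u\|^2=w_\alpha\|u\|^2$ for some
$w_\alpha\geq0$. Consider the embeddings
\[
 \iota^+=\sum_\alpha\iota_\alpha,\qquad
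 \iota^-=\sum_\alpha x_\alpha\iota_\alpha,\qquad
 \iota^\rho=\sum_\alpha\frac{x_\alpha}{x_\alpha-x_\rho}\,\iota_\alpha.
\]
The first two send $u$ to $H_{d_a}\otimes u$ for $a=n+1$ and $a=-n-1$,
since $H_{d_{-n-1}}=L_{n+1}$. For the third, let $u$ lie in
$E_{\lambda-\rho}\subseteq\Res E_\lambda$. The relation
$H_n^{-1}L_{n+1}=L_nH_n$ shows that the diagonal seminormal coefficient of
$H_n$ on $\iota_\alpha(u)$ is $(v-v^{-1})x_\alpha/(x_\alpha-x_\rho)$. So
the $E_\lambda$-isotypic component of $H_n\otimes u$ is
$(v-v^{-1})\iota^\rho(u)$. Thus the image of $\iota^\rho$ is the copy of
$E_\lambda$ in
\[
 \Hh_n(Q)H_n\otimes E_{\lambda-\rho}\cong\Ind E_{\lambda-\rho}.
\]
This isomorphism is an isometry.

The images of $\iota^-$ and $\iota^\rho$ are orthogonal to
$1\otimes E_\lambda$. Hence the rational function
$\sum_\alpha w_\alpha x_\alpha/(z-x_\alpha)$ is $O(z^{-2})$ at infinity and
vanishes at each $x_\rho$. There are two more addable than removable
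boxes, so it is a multiple of
$\prod_\rho(z-x_\rho)/\prod_\alpha(z-x_\alpha)$. Take residues. Up to a
factor independent of $\alpha$, we find
$w_\alpha\asymp v^{\varphi(\ell_\alpha)}$, where
\[
 \varphi(\ell)=\sum_\rho\max(\ell,\ell_\rho)
              -\sum_\alpha\max(\ell,\ell_\alpha).
\]
The derivative of $\varphi$ is $-h$, where $h\in\{0,1,2\}$ is the count
used to define $\beta_\lambda$.

The squared norms of the components of $\iota^+$, $\iota^-$ and
$\iota^\rho$ therefore have exponents given by the values at $\ell_\alpha$
of
\[
 \varphi(\ell),\qquad \varphi(\ell)+2\ell,\qquad
 \varphi(\ell)+2\min(\ell-\ell_\rho,0).
\]
Among addable boxes, the first function is largest only at the first box,
and the second only at the last. The third has derivative $2-h$ to the
left of $\ell_\rho$ and $-h$ to the right. It is largest exactly on the
interval between $\rho$ and $\beta_\lambda(\rho)$. So the three normalized
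embeddings concentrate on the first addable box, the last addable box, and
$\beta_\lambda(\rho)$, respectively.

This proves the lemma for $|a|=n+1$. For $|a|\leq n$, write $d_a=d_a's_n$
with $d'_a\in B_n$, and let $\rho$ be the box of the largest entry of $P$.
By induction on $n$ and the isometry above, the first $n$ entries are
placed as in $P\leftarrow a$. They fill a shape $\lambda-\rho+\beta$. If
$\beta\neq\rho$, the only constituent of $\Ind E_\lambda$ containing this
shape is $\lambda+\beta$, so the last entry occupies $\rho$. If
$\beta=\rho$, our vector approaches the image of $\iota^\rho$, so the last
entry occupies $\beta_\lambda(\rho)$.
\end{proof}

\begin{proposition}[Tableaux of standard vectors]\label{prop:tableau}
For $Q=v^{e+\varepsilon}$, the vector $X_x$ has tableau $P(x)$. The shape
reached after inserting the pairs of $x$ is $\lambda(x)^{\ev}$.
\end{proposition}
\begin{proof}
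First let $x$ be a vertex of $F_p$, with last pair $(a,2p)$. By
\eqref{eq:indres}, Lemma~\ref{lem:limit} and induction on $p$, the entries
$1,\ldots,2p-1$ are placed as claimed. All constituents of $F_p$ are even,
so $2p$ must complete the unique odd row.

For $x=dz$, repeated use of the lemma shows that $H_d\otimes X_z$ has
tableau $P(x)$ in $\Ind_{B_{2p}}^{B_n}F_p$, because $d(2p+j)=c_j$. The
natural surjection onto $M_{n,p}$ stays bounded as $v\to\infty$ and sends
this vector to the unit vector $X_x$. So $X_x$ has the same tableau. It
also approaches $\Ind(E_{\lambda(z)}\boxtimes\sgn)$, and Pieri's rule gives
$\lambda(x)^{\ev}=\lambda(z)$.
\end{proof}

\subsection{Return to equal parameters}

Let $\pi_Z$ be the central idempotent of $\Hh_n(Q)$ that projects onto the
$E_\lambda$ with $Z(\lambda)=Z$.

\begin{lemma}[Independence of the perturbation]\label{lem:perturb}
For all sufficiently small $\varepsilon>0$, the limit of $(\pi_ZX_x,X_x)$
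as $v\to\infty$ is the same for $Q=v^e$ and for $Q=v^{e+\varepsilon}$.
\end{lemma}
\begin{proof}
Write $Q=\tau v^e$. Let $\mathcal R$ be obtained from
$\ZZ[\tau^{\pm1},v^{\pm1}]$ by inverting the elements whose leading
coefficient in $v$ is $\pm\tau^j$ for some $j$. We claim that $\pi_Z$ is
defined over $\mathcal R$.

A box that raises a symbol entry from $j$ to $j+1$ has
$\deg_vx_\alpha=2(j+1-m)-e$, in either row. So if $Z(\lambda)\neq Z(\mu)$,
the decreasing lists $(l_i)$ and $(l_i')$ of these degrees for $\lambda$
and $\mu$ differ. After interchanging the two if necessary, the partial
sums of $l_i-l_i'$ have a positive maximum. Let $j$ be the last index
where it is attained. Then $j=n$ or $l_j\geq l_j'\geq l_{j+1}'>l_{j+1}$.

Let $A$ be the $j$th elementary symmetric polynomial in $L_1,\ldots,L_n$,
with values $A_\lambda$ and $A_\mu$ on the two modules. By the choice of
$j$, $A_\lambda$ has a unique term of top degree, and this degree exceeds
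that of $A_\mu$. So $A_\lambda-A_\mu$ is a unit of $\mathcal R$. For either
order of $\lambda$ and $\mu$, the central element
$A_{\lambda\mu}=(A-A_\mu)/(A_\lambda-A_\mu)$ is thus defined over
$\mathcal R$. It acts as $1$ on $E_\lambda$ and as $0$ on $E_\mu$. The
claim follows from
\[
 \pi_Z=1-\prod_{Z(\lambda)=Z}
       \Bigl(1-\prod_{Z(\mu)\neq Z}A_{\lambda\mu}\Bigr).
\]

Expand $f=(\pi_ZX_x,X_x)\in\mathcal R$ in decreasing powers of $v$. The
coefficients are Laurent polynomials in $\tau$. For each $\tau>0$ and all
large $v$ we have $0\leq f\leq1$. Hence no positive power of $v$ occurs.
The constant term $f_0$ is bounded on $\tau>0$, so it does not depend on
$\tau$. Finally, $f-f_0$ is a fraction whose denominator has monomial
leading coefficient and larger $v$-degree than its numerator. It therefore
tends to zero along $\tau=v^\varepsilon$ when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
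For $Q=v^e$, the limit of $(\pi_ZX_x,X_x)$ is $1$ if $Z=Z(x)$ and $0$
otherwise. For $Q=v^{e+\varepsilon}$ it is $1$ exactly when
$Z=Z(\lambda(x))$, by Proposition~\ref{prop:tableau}. Hence
$Z(x)=Z(\lambda(x))$ by Lemma~\ref{lem:perturb}.

Write $x=dz$, and let $z_1$ be the standardization of the pairs of $x$.
In type $B$ we have $z=z_1$. In type $D$ we have $z=z_1$ or $z=s_0z_1$.
The latter change does not affect $(\pi_ZX_z,X_z)$, since at $Q=1$ the
operator $H_0$ is an isometry commuting with $\pi_Z$. The same argument in
$F_p$ now gives
\[
 Z_0(x)=Z(\lambda(z_1))=Z(\lambda(x)^{\ev}).
\]
Both parts of the theorem follow from Theorem~\ref{thm:cells}.
\end{proof}

\subsection{Examples in small rank}

\begin{example}[A complete block in rank four]
Write $\bar a=-a$. Insertion divides the twelve vertices of $F_2$ in type
$B_4$ as follows. The symbols are taken with $m=2$, which suffices here.
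\[
\begin{array}{c|c|l}
 \lambda&Z(\lambda)&\text{vertices}\\ \hline
 (\varnothing,22)&0,1,2,2,3&(12)(34),\ (13)(24)\\ \hline
 (2,2)&0,0,1,3,4&(\bar12)(34),\ (13)(\bar24),\ (\bar13)(24),\\
 &&(23)(14),\ (23)(\bar14),\ (\bar23)(14)\\
 (22,\varnothing)&0,0,1,3,4&(\bar13)(\bar24),\ (\bar23)(\bar14)\\ \hline
 (\varnothing,4)&0,0,1,2,5&(12)(\bar34)\\ \hline
 (4,\varnothing)&0,0,1,1,6&(\bar12)(\bar34)
\end{array}
\]
There are four cells, of sizes $2,8,1,1$. The second is reducible.
\end{example}

\begin{example}[Comparison with the computed tables]
Counting the pairs $(Z(\lambda^{\ev}),Z(\lambda))$ gives the following
numbers of cells.
\[
\begin{array}{c|ccccccc}
 n&2&3&4&5&6&7&8\\ \hline
 B_n&4&8&15&26&44&72&\\
 D_n&3&5&10&16&29&45&75
\end{array}
\]
They agree with all the cell counts for these types in \cite{MZ1}. In
$B_6$, one cell has the two constituents $(222,\varnothing)$ and $(2,22)$.
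Every left cell in their family has four constituents, by (L2). So the
cells of the Gelfand graphs need not be Kazhdan--Lusztig cells outside
type $A$.
\end{example}

\end{document}
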